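\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rank}{\mathrm{rank}}

\begin{document}

\title{Single-Symbol ML Decodable STBCs with Data-Rate
$\Omega(1/\sqrt{K})$ and Subexponential Delay for $K$ Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orthogonal designs give single-symbol maximum likelihood decoding and full
diversity, but their data-rate is paid for in delay. For $K$ relays or
antennas and delay $T$, the constructions based on the Hurwitz--Radon theorem
have data-rate $O((\log T)/K)$. We show that this tradeoff is far from
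optimal. For every $\epsilon>0$ and all large $K$, we construct complex
orthogonal designs with data-rate $\Omega(1/\sqrt K)$ and delay at most
$\exp(K^{\epsilon})$. The classical data-rate at this delay is
$O(K^{\epsilon-1})$. Up to a common scale, every entry of the designs is a
symbol or a conjugate symbol multiplied by a cube root of unity. The designs
can be used in amplify-and-forward networks whose relays know the phases of
their incoming channels. They also give a new bound for the real
sums-of-squares problem of Hurwitz: if $m\ge\exp(r^{\epsilon})$, a sum of $r$
squares times a sum of $m$ squares is a sum of $O(m\sqrt r)$ squares of
bilinear forms with rational coefficients.
\end{abstract}

\section{Introduction}\label{sec:intro}

A group of $K$ single-antenna relays can provide diversity order $K$ by
transmitting the rows of a Space-Time Block Code (STBC). It is desirable that
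the destination be able to perform Maximum Likelihood (ML) decoding one symbol
at a time. Two costs then have to be balanced. If $N$ symbols are forwarded in
$T$ time slots, the \emph{data-rate} $N/T$ should be high. The \emph{delay}
$T$ should be small, because the channels must stay fixed during a block.

Letting the relays take turns gives data-rate $1/K$. Yi and Kim \cite{yk1}
introduced distributed orthogonal STBCs for relays without channel knowledge,
and showed that the best data-rate in this class is about $2/K$. If every
relay knows the phase of its incoming channel, data-rates that do not decrease
with $K$ become possible \cite{yk2,scr}. The obstacle is then the delay, as it
is for co-located antennas. The rate-$1/2$ orthogonal designs of
\cite{tjc,dr} have delay $2^{K/2+O(1)}$, and the maximum-rate designs of
\cite{liang,akp} are longer still. One can split the relays into groups of
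size $G$, use a rate-$1/2$ design within each group, and let the groups take
turns. This gives
\begin{equation}\label{eq:classical}
\frac NT=\frac{1}{2\lceil K/G\rceil},\qquad
T=\lceil K/G\rceil\,2^{G/2+O(1)},
\end{equation}
and hence a data-rate $O((\log T)/K)$. We are not aware of a published family
of orthogonal designs whose data-rate is of larger order.

The same question is classical in algebra. Hurwitz asked for which sizes
$[r,m,n]$ there is an identity
\begin{equation}\label{eq:hurwitz}
(w_1^2+\cdots+w_r^2)(s_1^2+\cdots+s_m^2)=z_1^2+\cdots+z_n^2
\end{equation}
with each $z_t$ bilinear in the two sets of variables \cite{shapiro}. The
Hurwitz--Radon theorem gives $n=O(m+rm/\log m)$, which is the counterpart of
(\ref{eq:classical}). With complex coefficients much more is now known. For
$r=m$, Hrube\v{s} \cite{hrubes} obtained $n=O(r^{1.62})$, and the exponent has
since been lowered to $\sqrt2+o(1)$; see \cite{gaspers} and the references
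there. Those identities do not yield STBCs, because received energy is a sum
of squared moduli and not a sum of complex squares. An STBC needs an identity
with real coefficients, and Zhang and Zhu \cite{zz} showed that a size
attainable over $\C$ need not be attainable over $\R$.

In this paper, we construct orthogonal designs with data-rate
$\Omega(1/\sqrt K)$ and delay at most $\exp(K^\epsilon)$, for any fixed
$\epsilon>0$. With (\ref{eq:classical}), this data-rate requires delay
$\exp(\Omega(\sqrt K))$. At equal delay, the gain in data-rate is a factor of
order $K^{1/2-\epsilon}$. The same gain is obtained for (\ref{eq:hurwitz})
over the rationals.

As in \cite{hrubes}, each weight matrix is the Kronecker product of a short
vector and a square matrix. There, the square matrices commute or anticommute,
and the vectors remove the commuting pairs by being orthogonal under a
bilinear form that need not be definite. Here, the square matrices commute up
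to cube roots of unity, so no two of them anticommute. The minus sign needed
for cancellation comes instead from the Hermitian inner products of the
vectors, which are products of Gauss sums.

Section \ref{sec:sys} gives the network model. Section \ref{sec:ternary}
reduces the design problem to finding a certain system of vectors, and bounds
the data-rate attainable in this way. Section \ref{sec:code} constructs the
vectors. Section \ref{sec:rate} states the resulting data-rate and delay, and
Section \ref{sec:concl} concludes. The proofs are in the appendices.

\emph{Notations:} Vectors are row vectors. We write $(\cdot)^*$, $(\cdot)^T$
and $(\cdot)^H$ for the conjugate, the transpose and the conjugate transpose,
and $\otimes$ for the Kronecker product. Also, $\jj=\sqrt{-1}$,
$\omega=e^{2\pi\jj/3}$, and $\F_q$ is the field with $q$ elements. The power
$\omega^t$ is well defined for $t\in\F_3$. The set $\jj\R$ of purely imaginary
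numbers includes zero.

\section{System Model}\label{sec:sys}

\begin{definition}\label{def:cod}
Let $\bm s=[s_1,\ldots,s_N]$, and let $\bm A_k,\bm B_k$, $1\le k\le K$, be
complex $N\times T$ matrices. The $K\times T$ matrix $\bm X(\bm s)$ with rows
$\bm s\bm A_k+\bm s^*\bm B_k$ is an \emph{orthogonal design} if
\begin{equation}\label{eq:orth}
\bm X(\bm s)\bm X(\bm s)^H=\|\bm s\|^2\bm I_K
\qquad\text{for all }\bm s\in\C^N.
\end{equation}
\end{definition}

Such a design can be sent directly from $K$ co-located antennas \cite{tjc}. We
describe how to use it in the two-hop half-duplex network of \cite{yk1}, with
the phase knowledge assumed in \cite{yk2,scr}. Relay $k$ has incoming channel
$h_k$ and outgoing channel $f_k$. These coefficients are independent
$\mathcal{CN}(0,1)$ variables, fixed during a block and known at the
destination. Relay $k$ knows only the phase of $h_k$. All receiver noise
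samples are independent $\mathcal{CN}(0,1)$ variables.

The source sends $\bm s$, whose entries are independent and uniform on a fixed
constellation scaled to power $E_s$. After removing the phase, relay $k$ holds
$\bm r_k=|h_k|\bm s+\bm n_k$, and it transmits
\begin{equation}
\bm x_k=\rho\,(\bm r_k\bm A_k+\bm r_k^*\bm B_k+\bm z_k),\qquad
\rho^2=\frac{E_r}{1+E_sN/T}.
\end{equation}
The locally generated vector $\bm z_k$ whitens the forwarded noise. By
(\ref{eq:orth}), the map $\bm r\mapsto\bm r\bm A_k+\bm r^*\bm B_k$ is a
real-linear isometry from $\C^N$ into $\C^T$. We take $\bm z_k$ to be an
independent zero-mean Gaussian vector on the real orthogonal complement of its
range, with variance $1/2$ per real dimension. Then
$\bm n_k\bm A_k+\bm n_k^*\bm B_k+\bm z_k$ is $\mathcal{CN}(\bm 0,\bm I_T)$,
and each relay has average power $E_r$ per time slot. The destination observes
\begin{equation}\label{eq:yd}
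\bm y_D=\bm w\bm X(\bm s)+\bm n,\qquad
\bm w=\rho\,[f_1|h_1|,\ldots,f_K|h_K|].
\end{equation}
Given the channels, $\bm n$ is $\mathcal{CN}(\bm 0,\nu\bm I_T)$ with
$\nu=1+\rho^2\sum_k|f_k|^2$. The usual properties of orthogonal designs
therefore carry over to the network.

\begin{lemma}\label{lem:ssd}
In (\ref{eq:yd}), every orthogonal design is single-symbol ML decodable. If
$E_r/E_s$ is fixed and $E_s\to\infty$, its symbol error probability is
$O((\log E_s/E_s)^K)$, so it has the full diversity order $K$.
\end{lemma}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

\section{Orthogonal Designs from Ternary Systems}\label{sec:ternary}

In this section, we separate the two costs. The data-rate will be determined
by the length of some complex vectors, and the number of symbols by the rank
of a matrix over $\F_3$.

\begin{definition}\label{def:ternary}
A \emph{ternary system} with parameters $(K,D,R)$ consists of $K$ unit vectors
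$\bm v_a\in\C^D$ and a $K\times K$ matrix $\Phi$ of rank $R$ over $\F_3$ such
that:
\begin{enumerate}
\item[1)] $\Phi(b,a)=-\Phi(a,b)$ for all $a,b$;
\item[2)] $\omega^{-\Phi(a,b)}\,\bm v_a\bm v_b^H\in\jj\R$ for all $a\ne b$.
\end{enumerate}
\end{definition}

The first condition allows $\Phi$ to be realized by the classical shift and
clock matrices of Weyl.

\begin{lemma}\label{lem:weyl}
If $\Phi$ satisfies condition 1) and has rank $R$, then $R$ is even and there
are unitary matrices $\bm W_a$ of order $N=3^{R/2}$ such that
\begin{equation}\label{eq:weyl}
\bm W_b\bm W_a=\omega^{\Phi(a,b)}\bm W_a\bm W_b\qquad\text{for all }a,b.
\end{equation}
Every row and column of $\bm W_a$ has one non-zero entry, which is a power of
$\omega$.
\end{lemma}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

The second condition then makes the interference between any two relays
cancel between the two halves of a block.

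\begin{theorem}\label{thm:reduction}
Given a ternary system with parameters $(K,D,R)$, let $\bm W_a$ be as in Lemma
\ref{lem:weyl}. The matrix $\bm X(\bm s)$ whose row $a$ is
\begin{equation}\label{eq:row}
\frac1{\sqrt2}\Big[\ \bm v_a\otimes(\bm s\bm W_a),\ \
\big(\bm v_a\otimes(\bm s\bm W_a^H)\big)^*\ \Big]
\end{equation}
is an orthogonal design with $N=3^{R/2}$ and $T=2DN$. Its data-rate is
$1/(2D)$.
\end{theorem}
\begin{IEEEproof}
See Appendix C.
\end{IEEEproof}

If $\Phi=0$, the vectors $\bm v_a$ are orthonormal in $\R^{2D}$, and the
data-rate is at most $1/K$. A non-zero $\Phi$ leaves more room, although the
room is limited.

\begin{lemma}\label{lem:upper}
Every ternary system has $K\le2D^3$. Hence the designs of Theorem
\ref{thm:reduction} have data-rate at most $(4K)^{-1/3}$.
\end{lemma}
\begin{IEEEproof}
For $a\neq b$, condition 2) gives $(\bm v_a\bm v_b^H)^3\in\jj\R$. The $K$
vectors $\bm v_a\otimes\bm v_a\otimes\bm v_a$ are thus orthonormal in
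$\C^{D^3}$ regarded as $\R^{2D^3}$.
\end{IEEEproof}

Our task is to make $D$ of order $\sqrt K$ while keeping $R$ below an
arbitrarily small power of $K$.

\section{Systematic Construction of the Ternary Systems}\label{sec:code}

\subsection{Character Sums}

Let $q=3^d$ with $d$ odd. Let $\Tr:\F_q\to\F_3$ be the trace, let
$\psi(t)=\omega^{\Tr(t)}$, and let $\chi$ be the quadratic character of
$\F_q$, with $\chi(0)=0$. We use two standard facts \cite[Ch.~5]{ln}.

The first is the evaluation of quadratic Gauss sums. There is a number $G_q$
with $G_q^2=\chi(-1)q=-q$ such that
\begin{equation}\label{eq:gauss}
\sum_{\xi\in\F_q}\psi(x\xi^2+y\xi)=G_q\,\chi(x)\,\psi(-y^2/x),
\qquad x,y\in\F_q,\ x\ne0.
\end{equation}
The usual denominator $4x$ equals $x$ in characteristic three. Note that $G_q$
is purely imaginary, and that (\ref{eq:gauss}) includes the case $q=3$.

The second is Weil's bound. For $n\ge1$ distinct elements $t_1,\ldots,t_n$ of
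$\F_q$,
\begin{equation}\label{eq:weil}
\Big|\sum_{\theta\in\F_q}\chi\big((\theta+t_1)\cdots(\theta+t_n)\big)\Big|
\le(n-1)\sqrt q.
\end{equation}
It implies that $\chi$ contains every short pattern of signs, a fact familiar
from Paley tournaments \cite{gs}.

\begin{lemma}\label{lem:pattern}
Let $t_1,\ldots,t_n\in\F_q$ be distinct, and let
$\sigma_1,\ldots,\sigma_n\in\{1,-1\}$. If $q\ge9^n$, there is $\theta\in\F_q$
with $\chi(\theta+t_i)=\sigma_i$ for all $i$.
\end{lemma}
\begin{IEEEproof}
See Appendix D.
\end{IEEEproof}

\subsection{The Construction}

We build on the quadratic-phase vectors of Alltop \cite{alltop} and of
Wootters and Fields \cite{wf}. Each $\bm v_a$ is a concatenation of such
vectors, with multipliers whose quadratic characters are prescribed.

\medskip
\noindent Construction I:

\emph{Initialization:} Choose an integer $J\ge3$. Let $\cG$ contain one vector
from each pair $\{g,-g\}$ of non-zero vectors of $\F_3^J$, and put
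$L=|\cG|=(3^J-1)/2$. Choose an odd $d\ge4\cdot3^L$ and put $q=3^d$. Choose
$L+1$ elements $e_0$ and $e_g$, $g\in\cG$, of $\F_q$ that are linearly
independent over $\F_3$.

\emph{Step 1 (multipliers):} For $1\le i\le J$, $c=(c_g)\in\F_3^{\cG}$ and
$\sigma\in\{1,-1\}$, put
\begin{equation}\label{eq:u}
u_i(c,\sigma)=\theta_i+\sum_{g\in\cG}c_ge_g
+\Big(\sigma+\sum_{g\in\cG}g_ic_g^2\Big)e_0,
\end{equation}
where $\theta_i\in\F_q$ is chosen so that
\begin{equation}\label{eq:sign}
\chi\big(u_i(c,\sigma)\big)=\sigma\qquad\text{for all }c,\sigma.
\end{equation}
For fixed $i$, the $n=2\cdot3^L$ elements $u_i(c,\sigma)-\theta_i$ are distinct
by linear independence, and $q\ge9^n$. Thus Lemma \ref{lem:pattern} supplies
$\theta_i$. In particular, every multiplier is non-zero.

\emph{Step 2 (vectors):} Label the relays by the $q^{2J}$ tuples
$a=(a_1,\ldots,a_J)$, where each $a_i$ is a polynomial over $\F_q$ of degree
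at most two with zero constant term. Put $D=3^L2^Jq^J$. Index the coordinates
of $\C^D$ by $c\in\F_3^{\cG}$, $(\sigma_i)\in\{1,-1\}^J$ and
$(\xi_i)\in\F_q^J$, and define
\begin{equation}\label{eq:v}
[\bm v_a]_{c,(\sigma_i),(\xi_i)}
=\frac1{\sqrt D}\prod_{i=1}^J\psi\big(u_i(c,\sigma_i)\,a_i(\xi_i)\big).
\end{equation}

\emph{Step 3 (phases):} For labels $a,b$, write
$a_i(\xi)-b_i(\xi)=x_i\xi^2+y_i\xi$. Put $\phi_i=-y_i^2/x_i$ if $x_i\ne0$, and
$\phi_i=0$ otherwise. Define the following elements of $\F_3$:
\begin{equation}\label{eq:local}
\alpha_i=\Tr(\theta_i\phi_i),\qquad p_i=\Tr(e_0\phi_i),\qquad
\beta_{i,g}=\Tr(e_g\phi_i),
\end{equation}
\begin{equation}\label{eq:Phi}
P_g=\sum_{i=1}^Jg_ip_i,\qquad \beta_g=\sum_{i=1}^J\beta_{i,g},\qquad
\Phi(a,b)=\sum_{i=1}^J\alpha_i-\sum_{g\in\cG}P_g\beta_g^2 .
\end{equation}

\begin{theorem}\label{thm:system}
Construction I produces a ternary system with
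\begin{equation}\label{eq:params}
K=q^{2J},\qquad D=3^L2^J\sqrt K,\qquad R\le\binom J3K^{3/J}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix E.
\end{IEEEproof}

The idea of the proof is as follows. Orthogonality needs a minus sign whenever
\emph{at least one} of the $J$ components of $a$ and $b$ differs. A plain
product of $J$ designs gives one sign for each differing component, and so it
fails when their number is even. In Construction I, the sum over $\sigma_i$
makes $\bm v_a\bm v_b^H$ vanish unless $p_i\ne0$ in every differing component.
The sum over $c_g$ then contributes an imaginary factor exactly when
$P_g\ne0$. For any non-zero $(p_1,\ldots,p_J)$, this happens for $3^{J-1}$
values of $g$, which is always an odd number. This count is the known way of
computing OR as a parity of tests modulo three; see \cite{bst}. The remaining
phase $\omega^{\Phi}$ couples only three components at a time, however large
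$J$ is. This is why $\Phi$ has small rank.

\section{Data-Rate and Delay}\label{sec:rate}

Combining Theorems \ref{thm:reduction} and \ref{thm:system} gives the main
result.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[1)] For every $\epsilon>0$ there is $c_\epsilon>0$ such that, for all
sufficiently large $K$, there is an orthogonal design with $K$ rows and
\begin{equation}
\frac NT\ge\frac{c_\epsilon}{\sqrt K},\qquad T\le\exp(K^\epsilon).
\end{equation}
\item[2)] For all sufficiently large $K$, there is an orthogonal design with
$K$ rows and
\begin{equation}
\frac NT\ge\frac1{\sqrt K\log K},\qquad \log T\le K^{O(1/\log\log\log K)}.
\end{equation}
\end{enumerate}
In both cases, up to one common positive factor, every entry of the design is
$\omega^ts_n$ or $\omega^ts_n^*$ for some $t$ and $n$.
\end{theorem}
\begin{IEEEproof}
See Appendix F.
\end{IEEEproof}

Table \ref{tab:comp} compares these designs with the earlier ones. All the
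listed schemes are single-symbol ML decodable and have full diversity. The
first two need no channel knowledge at the relays. The others are used as in
Section \ref{sec:sys}.

\begin{table}[h]
\centering
\caption{Data-Rate and Delay for $K$ Relays, $0<\epsilon<1/2$}
\label{tab:comp}
\begin{tabular}{|l|c|c|}
\hline
Scheme & Data-rate & Delay\\ \hline
Repetition & $1/K$ & $K$\\ \hline
Yi and Kim \cite{yk1}, $K$ even & $2/K$ & $K$\\ \hline
Rate-$1/2$ designs \cite{tjc,dr} & $1/2$ & $2^{K/2+O(1)}$\\ \hline
Groups of size $\sqrt K$ in (\ref{eq:classical}) & $\Theta(K^{-1/2})$ &
$\exp(\Theta(\sqrt K))$\\ \hline
Groups of size $K^\epsilon$ in (\ref{eq:classical}) & $\Theta(K^{\epsilon-1})$ &
$\exp(\Theta(K^\epsilon))$\\ \hline
Theorem \ref{thm:main} & $\Omega(K^{-1/2})$ & at most $\exp(K^\epsilon)$\\ \hline
\end{tabular}
\end{table}

The form of the entries also gives identities over the rationals, and hence
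over the reals.

\begin{corollary}\label{cor:hurwitz}
For every $\epsilon>0$ there is $C_\epsilon$ such that, for all positive
integers $r$ and $m\ge\exp(r^\epsilon)$, there is an identity
(\ref{eq:hurwitz}) with rational coefficients and $n\le C_\epsilon m\sqrt r$.
\end{corollary}
\begin{IEEEproof}
See Appendix G.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

The data-rate of an orthogonal design is not limited to $O((\log T)/K)$.
Data-rate of order $1/\sqrt K$ is attainable with $\log T$ smaller than any
fixed power of $K$, while single-symbol ML decoding and full diversity are
kept exactly.

The result is asymptotic. The thresholds on $K$ are enormous, so the codes are
not proposed for networks of practical size. In a relay network they need the
first-hop phases, and they do not conflict with the bound of \cite{yk1}. We
have not shown that the exponent $1/2$ is optimal, and we have not decided
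whether a constant data-rate is possible with subexponential delay. By Lemma
\ref{lem:upper}, the latter would need more than ternary systems. We also do
not know whether data-rate $\Omega(1/\sqrt K)$ is possible with polynomial
delay.

\section*{Appendix A\\ Proof of Lemma \ref{lem:ssd}}

By (\ref{eq:orth}), $\|\bm w\bm X(\bm s)\|=\|\bm w\|\,\|\bm s\|$. Thus
$\bm s\mapsto\bm w\bm X(\bm s)/\|\bm w\|$ is a real-linear isometry. The noise
is white, so applying the real adjoint of this map to $\bm y_D$ gives a
sufficient statistic $\|\bm w\|\bm s+\tilde{\bm n}$, where $\tilde{\bm n}$ is
$\mathcal{CN}(\bm 0,\nu\bm I_N)$. The ML metric is therefore a sum of $N$
terms, one for each symbol.

Let the constellation have $M$ points and squared minimum distance
$\delta E_s$, and put $\kappa=\delta\rho^2/4$. Given the channels, the symbol
error probability is at most
$M\exp(-\kappa E_s\sum_k|f_k|^2|h_k|^2/\nu)$. Its average over the $h_k$ is at
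most
\[
M\prod_{k=1}^K\frac{1}{1+\kappa E_s|f_k|^2/\nu}
\le M\prod_{k=1}^K\frac{(1+\rho^2|f_k|^2)^K}{1+\kappa E_s|f_k|^2},
\]
because $1\le\nu\le\prod_k(1+\rho^2|f_k|^2)$. As $E_s\to\infty$, $\rho$ tends
to a positive constant. The factors on the right are independent, and each has
mean
\[
\int_0^\infty\frac{(1+\rho^2t)^Ke^{-t}}{1+\kappa E_st}\,dt
=O\Big(\frac{\log E_s}{E_s}\Big).
\]

\section*{Appendix B\\ Proof of Lemma \ref{lem:weyl}}

The matrix $\Phi$ defines an alternating bilinear form on $\F_3^K$. Its
quotient by the radical has even dimension $R$ and a symplectic basis. Writing
the image of each standard basis vector in this basis, we obtain
$\lambda_a,\mu_a\in\F_3^{R/2}$ with
\[
\Phi(a,b)=\mu_a\cdot\lambda_b-\mu_b\cdot\lambda_a.
\]
Index the standard basis vectors $\bm e_z$ of $\C^N$ by $z\in\F_3^{R/2}$, and
set $\bm e_z\bm W_a=\omega^{\mu_a\cdot z}\bm e_{z+\lambda_a}$. This matrix is
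unitary and has the stated entries. Moreover,
\[
\bm e_z\bm W_a\bm W_b
=\omega^{(\mu_a+\mu_b)\cdot z+\mu_b\cdot\lambda_a}\,
\bm e_{z+\lambda_a+\lambda_b}.
\]
Exchanging $a$ and $b$ and comparing the two expressions gives
(\ref{eq:weyl}).

\section*{Appendix C\\ Proof of Theorem \ref{thm:reduction}}

The row (\ref{eq:row}) has length $2DN$ and is of the form
$\bm s\bm A_a+\bm s^*\bm B_a$. Put $\gamma=\bm v_a\bm v_b^H$. Then
\begin{align}
[\bm X\bm X^H]_{a,b}
&=\tfrac12\,\gamma\,\bm s\bm W_a\bm W_b^H\bm s^H
+\tfrac12\big(\gamma\,\bm s\bm W_a^H\bm W_b\bm s^H\big)^*\nonumber\\
&=\tfrac12\,\bm s\big(\gamma\,\bm W_a\bm W_b^H
+\gamma^*\,\bm W_b^H\bm W_a\big)\bm s^H.\label{eq:cross}
\end{align}
For $a=b$ this is $\|\bm s\|^2$.

Let $a\ne b$. Multiplying (\ref{eq:weyl}) by $\bm W_b^H$ on both the left and
the right gives
\[
\bm W_a\bm W_b^H=\omega^{\Phi(a,b)}\bm W_b^H\bm W_a.
\]
By Definition \ref{def:ternary}, $\gamma=\jj t\,\omega^{\Phi(a,b)}$ for some
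real $t$. The matrix in (\ref{eq:cross}) is therefore
\[
\jj t\big(\omega^{2\Phi(a,b)}-\omega^{-\Phi(a,b)}\big)\bm W_b^H\bm W_a,
\]
which is zero because $\omega^3=1$.

\section*{Appendix D\\ Proof of Lemma \ref{lem:pattern}}

Let $S=\sum_{\theta\in\F_q}\prod_{i=1}^n(1+\sigma_i\chi(\theta+t_i))$.
Expanding the product and applying (\ref{eq:weil}) to each non-empty subset of
the indices gives
\[
S\ge q-\sum_{k=1}^n\binom nk(k-1)\sqrt q\ \ge\ q-n2^{n-1}\sqrt q.
\]
We have $\sqrt q\ge3^n>n2^n$, so $q>n2^n\sqrt q$ and $S>n2^{n-1}$. The $n$
values $\theta=-t_i$ together contribute at most $n2^{n-1}$ to $S$. Some other
$\theta$ therefore has a non-zero product. For this $\theta$, each
$\chi(\theta+t_i)$ is $\pm1$ and differs from $-\sigma_i$, so it equals
$\sigma_i$.

\section*{Appendix E\\ Proof of Theorem \ref{thm:system}}

The values of $K$ and $D$ are those of Step 2, and the vectors (\ref{eq:v})
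have unit length.

\emph{Part I: Skew-symmetry.} Exchanging $a$ and $b$ negates $x_i$ and $y_i$,
and hence $\phi_i$. It therefore negates every quantity in (\ref{eq:local}).
All terms of $\Phi$ have degree one or three in these quantities, so
$\Phi(b,a)=-\Phi(a,b)$.

\emph{Part II: Rank.} Expanding (\ref{eq:Phi}) gives
\[
\Phi(a,b)=\sum_i\alpha_i
-\sum_{i_1,i_2,i_3}\ \sum_{g\in\cG}g_{i_1}p_{i_1}\beta_{i_2,g}\beta_{i_3,g}.
\]
The quantities $\alpha_i$, $p_i$ and $\beta_{i,g}$ depend only on $(a_i,b_i)$.
Assign each term to one three-element set $I\subseteq\{1,\ldots,J\}$ that
contains its indices. This writes $\Phi$ as a sum of $\binom J3$ matrices
$\Phi_I$, where row $a$ of $\Phi_I$ depends only on $(a_i)_{i\in I}$. Each
$\Phi_I$ has at most $q^6=K^{3/J}$ distinct rows. The bound on $R$ follows
from the subadditivity of rank.

\emph{Part III: The sums over $\xi_i$ and $\sigma_i$.} Fix $a\ne b$ and put
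$\gamma=\bm v_a\bm v_b^H$. We must show that
$\omega^{-\Phi(a,b)}\gamma\in\jj\R$, and we may assume $\gamma\ne0$. By
(\ref{eq:v}),
\begin{equation}\label{eq:factor}
\gamma=\frac1{3^L}\sum_{c\in\F_3^{\cG}}\prod_{i=1}^JF_i(c),\qquad
F_i(c)=\frac1{2q}\sum_{\sigma=\pm1}\sum_{\xi\in\F_q}
\psi\big(u_i(c,\sigma)(x_i\xi^2+y_i\xi)\big).
\end{equation}
We claim that
\begin{equation}\label{eq:Fi}
F_i(c)=\tau_i\,\omega^{\alpha_i}\prod_{g\in\cG}
\omega^{g_ip_ic_g^2+\beta_{i,g}c_g},
\end{equation}
where $\tau_i$ is real and independent of $c$, and where $\tau_i=0$ if
$a_i\ne b_i$ and $p_i=0$.

\emph{Case 1: $x_i=y_i=0$.} Here $F_i(c)=1$ and $\phi_i=0$, so we take
$\tau_i=1$.

\emph{Case 2: $x_i=0$ and $y_i\ne0$.} Since $u_i(c,\sigma)\ne0$, the sum over
$\xi$ vanishes. We take $\tau_i=0$.

\emph{Case 3: $x_i\ne0$.} Write $u=u_i(c,\sigma)$. By (\ref{eq:gauss}) and
(\ref{eq:sign}), the sum over $\xi$ equals
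\[
G_q\,\chi(ux_i)\,\psi\big(-(uy_i)^2/(ux_i)\big)
=G_q\,\chi(x_i)\,\sigma\,\psi(u\phi_i).
\]
The trace is $\F_3$-linear, so (\ref{eq:u}) and (\ref{eq:local}) give
\[
\Tr(u\phi_i)=\alpha_i+\sigma p_i
+\sum_{g\in\cG}\big(g_ip_ic_g^2+\beta_{i,g}c_g\big).
\]
Summing over $\sigma$ yields (\ref{eq:Fi}) with
\[
\tau_i=\frac{\chi(x_i)}{2q}\,G_q\,(\omega^{p_i}-\omega^{-p_i}).
\]
The last two factors are purely imaginary, so $\tau_i$ is real. It vanishes
when $p_i=0$. This proves the claim.

Since $\gamma\ne0$, no $\tau_i$ is zero. Since $a\ne b$, some component
differs, and the corresponding $p_i$ is non-zero. Hence
\begin{equation}\label{eq:pnonzero}
(p_1,\ldots,p_J)\ne(0,\ldots,0).
\end{equation}

\emph{Part IV: The sums over $c_g$.} After (\ref{eq:Fi}) is substituted into
(\ref{eq:factor}), the sum over $c$ factors:
\begin{equation}\label{eq:gamma}
\gamma=\Big(\prod_i\tau_i\Big)\,\omega^{\sum_i\alpha_i}\prod_{g\in\cG}S_g,
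\qquad S_g=\frac13\sum_{t\in\F_3}\omega^{P_gt^2+\beta_gt}.
\end{equation}
If $P_g=0$, then $S_g$ is $0$ or $1$, and $\omega^{-P_g\beta_g^2}=1$. If
$P_g\ne0$, then $1/P_g=P_g$ in $\F_3$, and (\ref{eq:gauss}) with $q=3$ gives
\[
S_g=\pm\frac{\jj}{\sqrt3}\,\omega^{-P_g\beta_g^2}.
\]
Let $\ell$ be the number of $g\in\cG$ with $P_g\ne0$. By (\ref{eq:Phi}) and
(\ref{eq:gamma}), $\gamma$ is a real multiple of $\jj^\ell\omega^{\Phi(a,b)}$.

By (\ref{eq:pnonzero}), the linear form $g\mapsto\sum_ig_ip_i$ on $\F_3^J$ is
not identically zero. It is non-zero at exactly $3^J-3^{J-1}=2\cdot3^{J-1}$
vectors. These come in pairs $\{g,-g\}$, and $\cG$ contains one vector of each
pair. Thus $\ell=3^{J-1}$ is odd, and $\omega^{-\Phi(a,b)}\gamma\in\jj\R$.

\section*{Appendix F\\ Proof of Theorem \ref{thm:main}}

Let $J\ge3$ and $L=(3^J-1)/2$, and suppose that
\begin{equation}\label{eq:threshold}
\log_3K\ge8J\,3^L.
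\end{equation}
Let $d$ be the least odd integer with $3^{2Jd}\ge K$. Then $d\ge4\cdot3^L$, so
Construction I applies. By minimality, $q=3^d<9K^{1/(2J)}$. Theorems
\ref{thm:reduction} and \ref{thm:system} give an orthogonal design with
$q^{2J}\ge K$ rows. Keeping any $K$ rows preserves (\ref{eq:orth}). The
resulting design satisfies
\begin{equation}\label{eq:final}
\frac TN=2D\le2\cdot3^L18^J\sqrt K,\qquad
\log_3N=\frac R2\le\frac{3^{12}}{2}\binom J3K^{3/J}.
\end{equation}
By (\ref{eq:row}), (\ref{eq:v}) and Lemma \ref{lem:weyl}, each entry is
$\omega^ts_n/\sqrt{2D}$ or $\omega^ts_n^*/\sqrt{2D}$.

For part 1), fix any $J\ge3$ with $J>3/\epsilon$. For large $K$,
(\ref{eq:threshold}) holds. By (\ref{eq:final}), the data-rate is at least
$c_\epsilon/\sqrt K$ with $c_\epsilon=1/(2\cdot3^L18^J)$. Also
$\log T=O(K^{3/J})$, which is eventually at most $K^\epsilon$.

For part 2), take $J=\lfloor\log_3\log_3\log_3K\rfloor$. Then
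$3^L\le\sqrt{\log_3K}$ and $18^J\le(\log_3\log_3K)^3$. For large $K$, it
follows that (\ref{eq:threshold}) holds and that $2\cdot3^L18^J\le\log K$.
Finally, (\ref{eq:final}) gives
$\log T=O(J^3K^{3/J}+\log K)=K^{O(1/J)}$.

\section*{Appendix G\\ Proof of Corollary \ref{cor:hurwitz}}

For $r$ below any fixed threshold, the trivial identity with $n=rm$ suffices,
after enlarging $C_\epsilon$. For larger $r$, take the design of Theorem
\ref{thm:main}, part 1), with $K=r$ and with $J$ even. Restrict
$\bm w\in\C^r$ and $\bm s\in\C^N$ to real vectors. Entry $t$ of
$\sqrt{2D}\,\bm w\bm X(\bm s)$ can be written as $U_t+\omega V_t$, where $U_t$
and $V_t$ are bilinear forms in $(\bm w,\bm s)$ with integer coefficients. By
(\ref{eq:orth}),
\[
\|\bm w\|^2\|\bm s\|^2=\frac1{2D}\sum_{t=1}^T|U_t+\omega V_t|^2
=\frac1{4D}\sum_{t=1}^T\big(U_t^2+V_t^2+(U_t-V_t)^2\big).
\]
Because $J$ is even, so is $L=1+3+\cdots+3^{J-1}$. Hence
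$4D=2^{J+2}3^{L+dJ}$ is a perfect square, and we have a rational identity of
size $[r,N,3T]$ with $N\le\exp(r^\epsilon)\le m$.

Add $\lceil m/N\rceil\le2m/N$ copies of this identity, with the same $\bm w$
and disjoint sets of variables $\bm s$, and set the surplus variables to zero.
The number of squares is at most $6mT/N\le6m\sqrt r/c_\epsilon$.

\end{document}
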